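# A short proof of the Vylegzhanin–Veryovkin theorem on the Lie algebra of a right-angled Coxeter group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vylegzhanin and Veryovkin constructed a surjection $\psi$ from an explicit Lie algebra $N_{\mathcal K}[t]$ onto the commutator subalgebra of the Lie algebra of a right-angled Coxeter group. We give a short, self-contained proof of their theorem. It replaces commutator rewriting by the fact that a function which is constant along the edges of a graph is constant on its components. We then use one $2\times2$ matrix to reprove their isomorphism $U(N_{\mathcal K})\cong H_*(\Omega\mathcal Z_{\mathcal K};\mathbb F_2)$, and to prove their conjecture that $\psi$ is an isomorphism.

## 1. Introduction

### Notation

Let $\mathcal K$ be a flag simplicial complex with vertex set $[m]=\{1,\dots,m\}$, and let $\mathcal K_J$ be its full subcomplex on $J\subset[m]$. The right-angled Coxeter group of $\mathcal K$ is
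$$RC_{\mathcal K}=\langle g_1,\dots,g_m\mid g_i^2=1,\ \ g_ig_j=g_jg_i\text{ for }\{i,j\}\in\mathcal K\rangle .$$

Let $G$ be any group generated by elements $g_1,\dots,g_m$ with $g_i^2=1$. Write $(a,b)=a^{-1}b^{-1}ab$, and let $\gamma_1=G$, $\gamma_{k+1}=(G,\gamma_k)$ be the lower central series. We use two textbook facts [MKS, Chapter 5]. First, $(\gamma_k,\gamma_l)\subset\gamma_{k+l}$. Second,
$$L(G)=\bigoplus_{k\ge1}L_k,\qquad L_k=\gamma_k/\gamma_{k+1},\qquad [\bar a,\bar b]=\overline{(a,b)},$$
is a graded Lie ring generated by $\bar g_1,\dots,\bar g_m$. Since $2\bar g_i=0$, it is a Lie algebra over $\mathbb F_2$. In particular, its bracket is symmetric.

For a Lie algebra $\mathfrak g$ put $\mathfrak g'=[\mathfrak g,\mathfrak g]$. Thus $L'(G)=\bigoplus_{k\ge2}L_k$.

Let $q_1,\dots,q_m$ be elements of a Lie algebra. For $j\in J\subset[m]$ with $J\setminus\{j\}=\{i_1<\dots<i_k\}$ and $k\ge1$, put
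$$c_{J,j}(q)=[q_{i_1},[q_{i_2},\dots[q_{i_k},q_j]\dots]].$$
This is a *GPTW commutator*, after Grbić, Panov, Theriault and Wu [GPTW], if $j$ is the least vertex of a connected component of $\mathcal K_J$ that does not contain $\max J$.

Let $L_{\mathcal K}$ be the Lie algebra over $\mathbb F_2$ with generators $\mu_1,\dots,\mu_m$ of degree 1 and relations $[\mu_i,\mu_j]=0$ for $\{i,j\}\in\mathcal K$. Let $\varphi\colon L_{\mathcal K}\to L(RC_{\mathcal K})$ be the homomorphism $\mu_i\mapsto\bar g_i$. Let $N_{\mathcal K}\subset L_{\mathcal K}$ be the Lie subalgebra generated by the GPTW commutators in the $\mu_i$. Finally, $N_{\mathcal K}[t]$ is the graded Lie algebra with $\deg t=1$ and $[xt^k,yt^l]=[x,y]t^{k+l}$.

### Statements

The main theorem of Vylegzhanin and Veryovkin is the following.

**Theorem A** ([VV, Theorem 4.3]). *Squaring in $RC_{\mathcal K}$ induces linear maps $h\colon L_k\to L_{k+1}$ for $k\ge2$, and*
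$$\psi\colon N_{\mathcal K}[t]\to L'(RC_{\mathcal K}),\qquad \psi(xt^k)=h^k(\varphi(x)),$$
*is a surjective homomorphism of graded Lie algebras.*

Their second theorem concerns the moment-angle complex $\mathcal Z_{\mathcal K}=(D^2,S^1)^{\mathcal K}$.

**Theorem B** ([VV, Theorem 6.2]). *There is an isomorphism $U(N_{\mathcal K})\cong H_*(\Omega\mathcal Z_{\mathcal K};\mathbb F_2)$ of $\mathbb Z_{\ge0}^m$-graded associative algebras.*

We also prove [VV, Conjecture 4.4].

**Theorem C.** *The map $\psi$ is an isomorphism for every flag complex $\mathcal K$.*

### Previous work

The only earlier proof of Theorem A that I know is the one in [VV]. After constructing $h$, it runs three rewriting procedures on nested commutators.

1. It removes repeated indices (Lemma 2.6, Lemma 3.8, Corollary 3.9 and Proposition 3.10 there).
2. It sorts the indices (Lemma 3.1).
3. It reduces sorted commutators to GPTW commutators (Proposition 3.2). This step is imported, with a change of signs, from [GPTW, Theorem 4.3] and [Vy, Algorithm 5.4].

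Panov, Theriault and Vylegzhanin [PTV] recently proved the analogue for Whitehead products. They also proceed by rewriting and use [GPTW, Theorem 4.3].

The proof of Theorem B in [VV] rests on a multiplicative section, constructed from maps of polyhedral products, generalised Whitehead products and a refinement of Porter's theorem.

Theorem C was proved in degrees 2 and 3 in [VV, Proposition 6.9], using Veryovkin's computations [Ve]. According to [VV], a similar result for disjoint unions of simplices is stated in R. Prener's unpublished thesis. A basis of $L_4(RC_{\mathcal K})$ was found by Veryovkin and Rahmatullaev [VR]. To my knowledge the general conjecture has remained open.

### What is new

Section 2 is the entire proof of Theorem A. One linear computation, Lemma 2, replaces all three rewriting procedures, including the imported one. Nothing is cited beyond the two textbook facts above. The saving comes from working modulo $[L',L']+h(L')$, where the correction terms produced by rewriting vanish and never have to be written down.

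Sections 3–5 are not needed for Theorem A. They replace the topological construction of [VV] by an explicit matrix, which yields both Theorem B and Theorem C.

Several ideas are borrowed.

- The operation $h$ is from [VV], where it is traced to Prener. Lemma 1 is a condensed form of [VV, Theorem 3.5] and its proof.
- Viewing $\mathfrak g'/[\mathfrak g',\mathfrak g']$ as a module over a polynomial ring is classical; see [PS] for graph Lie algebras. The link between the Jacobi identity and components of subgraphs appears in [PT] and [GPTW].
- Section 5 follows Magnus's method of detecting lower central quotients in a filtered ring [MKS, Chapter 5].
- The matrix was suggested by the commensurability of right-angled Artin and Coxeter groups [DJ].

## 2. Proof of Theorem A

**Lemma 1.** *Let $G$ be generated by $g_1,\dots,g_m$ with $g_i^2=1$. For $k\ge2$, the rule $h(a\gamma_{k+1})=a^2\gamma_{k+2}$ defines a linear map $L_k\to L_{k+1}$. Moreover,*
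$$[x,hy]=h[x,y]\quad\text{for }x\in L(G),\ y\in L'(G),\qquad\qquad [\bar g_i,[\bar g_i,\bar g_j]]=h[\bar g_i,\bar g_j].\tag{1}$$

*Proof.* The group $\gamma_k/\gamma_{k+2}$ is abelian because $2k\ge k+2$, so squaring is an endomorphism of it. Since $2L(G)=0$, this endomorphism takes values in $\gamma_{k+1}/\gamma_{k+2}$ and kills that subgroup. Hence it induces the linear map $h$.

Both formulas in (1) come from the group identity
$$(a,b^2)=(a,b)^2\,((a,b),b).$$
If $a\in\gamma_k$ and $b\in\gamma_l$ with $k\ge1$ and $l\ge2$, the last factor lies in $\gamma_{k+2l}\subset\gamma_{k+l+2}$. Reading the identity in $L_{k+l+1}$ gives the first formula. If $a=g_j$ and $b=g_i$, the left side is $1$. Reading the identity in $L_3$ gives the second formula. ∎

**Lemma 2.** *Let $\mathfrak g$ be a Lie algebra over $\mathbb F_2$ generated by $q_1,\dots,q_m$, with $[q_i,q_j]=0$ for $\{i,j\}\in\mathcal K$. Let $D$ be an ideal of $\mathfrak g$ containing $[\mathfrak g',\mathfrak g']$ and all the elements $[q_i,[q_i,q_j]]$. Then the GPTW commutators in the $q_i$ span $\mathfrak g'$ modulo $D$.*

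*Proof.* Passing to $\mathfrak g/D$, we may assume $D=0$. Put $e_{ij}=[q_i,q_j]=e_{ji}$, and let $d_k$ be the operator $[q_k,-]$ on $\mathfrak g'$. The elements $d_{k_1}\cdots d_{k_s}e_{ij}$ with $s\ge0$ span $\mathfrak g'$. The operators $d_k$ commute, because $[d_k,d_l]=[e_{kl},-]$ vanishes on $\mathfrak g'$. The hypothesis and the Jacobi identity give
$$d_ie_{ij}=d_je_{ij}=0,\qquad\qquad d_ke_{ij}=d_je_{ki}+d_ie_{kj}.$$
Applying $d_k$ to the second relation and using the first, we get $d_k^2e_{ij}=0$. So $d_{k_1}\cdots d_{k_s}e_{ij}$ vanishes whenever an index is repeated. Therefore $\mathfrak g'$ is spanned by the elements
$$e^J_{ij}=\Big(\prod_{k\in J\setminus\{i,j\}}d_k\Big)e_{ij},\qquad J\subset[m],\quad i,j\in J,\quad i\ne j.$$

Fix $J$ and let $r=\max J$. Define $f\colon J\to\mathfrak g'$ by $f(r)=0$ and $f(j)=e^J_{rj}=c_{J,j}(q)$ for $j\neq r$. Then
$$e^J_{ij}=f(i)+f(j).\tag{2}$$
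If $r\in\{i,j\}$, this is the definition of $f$. Otherwise, apply $\prod_{k\in J\setminus\{i,j,r\}}d_k$ to the relation $d_re_{ij}=d_je_{ri}+d_ie_{rj}$.

If $\{i,j\}$ is an edge of $\mathcal K_J$, then $e_{ij}=0$, so $f(i)=f(j)$ by (2). Thus $f$ is constant on each component of $\mathcal K_J$. On the component of $r$ it is zero. On any other component it equals its value at the least vertex, which is a GPTW commutator. By (2), every $e^J_{ij}$ is a sum of at most two GPTW commutators. ∎

*Proof of Theorem A.* Write $L=L(RC_{\mathcal K})$. By (1) and the symmetry of the bracket, $[h^kx,h^ly]=h^{k+l}[x,y]$ for $x,y\in L'$. So $\psi$ is a homomorphism of graded Lie algebras.

By (1) again, $D=[L',L']+h(L')$ is an ideal of $L$ containing every $[\bar g_i,[\bar g_i,\bar g_j]]$. Lemma 2 gives
$$L'=\operatorname{span}\{\text{GPTW commutators in the }\bar g_i\}+[L',L']+h(L').$$
The image of $\psi$ contains the GPTW commutators and is closed under brackets and under $h$. In degree $n$, the last two summands are built from elements of $L'$ of degree less than $n$. By induction, the image contains $L_n$ for all $n\ge2$. ∎

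## 3. A matrix

Let
$$A_{\mathbb Z}=\mathbb Z\langle\mu_1,\dots,\mu_m\rangle/(\mu_i\mu_j-\mu_j\mu_i:\{i,j\}\in\mathcal K),\qquad A=A_{\mathbb Z}/2A_{\mathbb Z}=U(L_{\mathcal K}).$$
The ring $A_{\mathbb Z}$ is a monoid ring, so its additive group is free. By the Poincaré–Birkhoff–Witt (PBW) theorem, $L_{\mathcal K}$ and $U(N_{\mathcal K})$ embed in $A$. The latter is the unital subalgebra generated by the GPTW commutators.

Put
$$R=A_{\mathbb Z}\otimes M_2(\mathbb Z)^{\otimes m}=M_{2^m}(A_{\mathbb Z}),$$
using the Kronecker product with the lexicographic order of rows and columns. Let $P\mapsto P^{(i)}$ be the ring homomorphism $M_2(A_{\mathbb Z})=A_{\mathbb Z}\otimes M_2(\mathbb Z)\to R$ that places $M_2(\mathbb Z)$ in the $i$-th tensor factor. For $i\ne j$, the elements $P^{(i)}$ and $Q^{(j)}$ commute whenever all entries of $P$ commute with all entries of $Q$.

For $\tau\in\{0,1\}$ define
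$$E_i=\begin{pmatrix}\mu_i&\mu_i(\tau-\mu_i)\\ 1&\tau-\mu_i\end{pmatrix}^{(i)}\in R.$$
The displayed matrix has commuting entries, trace $\tau$ and determinant $0$. Hence
$$E_i^2=\tau E_i,\qquad\qquad E_iE_j=E_jE_i\quad\text{for }\{i,j\}\in\mathcal K.\tag{3}$$
In particular, $\mu_i\mapsto E_i \bmod 2$ defines an algebra homomorphism
$$\rho_\tau\colon A\to R/2R=M_{2^m}(A).$$

**Lemma 3.** *For $w\in U(N_{\mathcal K})$, the matrix $\rho_\tau(w)$ is upper triangular with top left entry $w$. In particular, $\rho_\tau$ is injective on $U(N_{\mathcal K})$.*

*Proof.* Taking the top left entry is a ring homomorphism on upper triangular matrices. So it suffices to treat the generators $w=c_{J,j}(\mu)$.

Write $E_i=T_i+S_i$, where $S_i=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)^{(i)}$. Then $T_i$ is upper triangular with top left entry $\mu_i$. Since $S_i$ has integer entries, it commutes with $S_k$ and $T_k$ for all $k\ne i$.

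Expand $c_{J,j}(E)$ by multilinearity. Its indices are distinct, so in a term containing some $S_i$, that argument commutes with all the other arguments. Such a term is zero. Therefore $c_{J,j}(E)=c_{J,j}(T)$, which is upper triangular with top left entry $c_{J,j}(\mu)$. ∎

## 4. Proof of Theorem B: the case $\tau=0$

Let $B=A/(\mu_1^2,\dots,\mu_m^2)$, and write $u_i$ for the image of $\mu_i$. Both $A$ and $B$ are $\mathbb Z^m_{\ge0}$-graded by counting the occurrences of each generator. Let $\Lambda=\mathbb F_2[v_1,\dots,v_m]/(v_1^2,\dots,v_m^2)$, and let $\delta\colon B\to B\otimes\Lambda$ be the algebra homomorphism with $\delta(u_i)=u_i\otimes1+1\otimes v_i$.

Our only topological input is the standard description of loop homology due to Panov and Ray [PR, (8.2) and Theorem 9.3]; see [Vy, Theorem 3.2 and Proposition 3.7] for general coefficients and the multigrading. For flag $\mathcal K$, the mod 2 loop homology of $(\mathbb CP^\infty,*)^{\mathcal K}$ is the Hopf algebra $B$ with the $u_i$ primitive, and that of $\mathcal Z_{\mathcal K}$ is the Hopf kernel of the map $B\to\Lambda$, $u_i\mapsto v_i$. That is,
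$$H_*(\Omega\mathcal Z_{\mathcal K};\mathbb F_2)\cong H:=\{b\in B:\ \delta(b)=b\otimes1\}$$
as multigraded algebras.

By (3), $\rho_0$ factors through $B$. By Lemma 3, the projection $A\to B$ is therefore injective on $U(N_{\mathcal K})$. It preserves multidegrees and maps $U(N_{\mathcal K})$ isomorphically onto the subalgebra $C\subset B$ generated by the GPTW commutators in the $u_i$.

It remains to see that $C=H$. This is part of [GPTW, Theorem 4.3], but it also follows quickly from Lemma 2.

Let $\mathfrak g\subset B$ be the Lie algebra generated by the $u_i$. In characteristic 2 we have $[u_i,[u_i,u_j]]=[u_i^2,u_j]=0$. Lemma 2 with $D=[\mathfrak g',\mathfrak g']$, followed by induction on degree, gives $\mathfrak g'\subset C$. Now $B$ is a quotient of $U(\mathfrak g)$. Apply PBW with a basis of $\mathfrak g'$ ordered before $u_1,\dots,u_m$. Since $u_i^2=0$, we obtain
$$B=\sum_{I\subset[m]}C\,u_I,$$
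where $u_I$ is the product of the $u_i$, $i\in I$, in increasing order.

The elements $1\otimes v_i$ are central, so $\delta(c)=c\otimes1$ for each GPTW commutator $c$. Hence $C\subset H$. Conversely, let $b=\sum_I b_Iu_I\in H$ with $b_I\in C$. Then
$$b\otimes1=\delta(b)=\sum_I\sum_{I'\subset I}b_I\,u_{I\setminus I'}\otimes v_{I'}.$$
Suppose $b_I\ne0$ for some nonempty $I$, and choose such an $I$ maximal under inclusion. The coefficient of $v_I$ is $0$ on the left and $b_I$ on the right, a contradiction. So $b=b_\varnothing\in C$. ∎

## 5. Proof of Theorem C: the case $\tau=1$

By (3), the elements $1-2E_i$ have square $1$ and commute along the edges of $\mathcal K$. So there is a group homomorphism
$$\sigma\colon RC_{\mathcal K}\to R^\times,\qquad \sigma(g_i)=1-2E_i.$$

Let $a=1+2^kX$ and $b=1+2^lY$ be units of $R$, with $k,l\ge1$. We have $(a,b)=1+a^{-1}b^{-1}(ab-ba)$ and $a^{-1}b^{-1}\equiv1\pmod{2R}$. Hence
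$$(a,b)\equiv1+2^{k+l}[X,Y]\pmod{2^{k+l+1}R}.\tag{4}$$
Also,
$$a^2\equiv1+2^{k+1}X\pmod{2^{k+2}R}\qquad\text{if }k\ge2.\tag{5}$$

The units congruent to $1$ modulo $2^kR$ form a group, so (4) and induction give $\sigma(\gamma_k)\subset1+2^kR$. Since $R$ is torsion-free, we can define
$$\gamma_k\to R/2R,\qquad g\mapsto\frac{\sigma(g)-1}{2^k}\bmod 2R.$$
This map takes products to sums, because $2k\ge k+1$, and it vanishes on $\gamma_{k+1}$. Summing over $k$ gives a linear map
$$\theta\colon L(RC_{\mathcal K})\to R/2R.$$
By (4), $\theta$ is a homomorphism of Lie algebras. It sends $\bar g_i$ to $E_i\bmod 2$, so $\theta\varphi=\rho_1$ on $L_{\mathcal K}$. By (5), $\theta h=\theta$ on $L'(RC_{\mathcal K})$.

Now let $z\in\ker\psi$ be homogeneous of degree $n$. Write $z=\sum_{k=2}^nw_kt^{n-k}$, with $w_k\in N_{\mathcal K}$ of degree $k$. Then
$$0=\theta\psi(z)=\sum_{k=2}^n\theta h^{n-k}\varphi(w_k)=\rho_1(w_2+\dots+w_n).$$
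By Lemma 3, $w_2+\dots+w_n=0$. The summands have distinct degrees, so they all vanish and $z=0$. Since $\psi$ is graded, it is injective. By Theorem A it is an isomorphism. ∎

**Consequence.** For every $k\ge2$,
$$\dim_{\mathbb F_2}L_k(RC_{\mathcal K})=n_2+\dots+n_k,\qquad\text{where } n_i=\dim_{\mathbb F_2}(N_{\mathcal K})_i.$$
By [VV, Proposition 6.3], the numbers $n_i$ are determined by
$$\prod_{i\ge2}(1-s^i)^{n_i}=\sum_{J\subset[m]}\bigl(1-\chi(\mathcal K_J)\bigr)s^{|J|}.$$
This determines all the lower central quotients of every right-angled Coxeter group $RC_{\mathcal K}$.
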